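# The spectral radius of $K_r$-minor-free graphs: a spectral Kostochka–Thomason theorem and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum spectral radius of an $n$-vertex graph with no $K_r$ minor, allowing $r$ to grow with $n$. We determine its order of magnitude for all $n$, and its asymptotic value unless $n=\Theta(r\ln r)$. We also find where the book $K_{r-2}\vee(n-r+2)K_1$ becomes extremal: the threshold is $n=(1+o(1))\,r(\ln r/\ln\ln r)^2$. For complete bipartite minors, the corresponding threshold is at least exponential.

## 1. Introduction

Let $\lambda(G)$ be the spectral radius of $G$. Let $\operatorname{spex}(n,r)$ be its maximum over $n$-vertex graphs with no $K_r$ minor. Throughout,
$$\ell=\ln r,\qquad \gamma=r-2,\qquad D=r\sqrt\ell,\qquad \kappa=\frac{\ell}{\ln\ell},\qquad \beta=\max_{u>0}\frac{1-e^{-u}}{\sqrt u}=0.638\ldots$$
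The maximum defining $\beta$ is attained at the positive root $u_*$ of $e^u=1+2u$. The *book* $K_\gamma\vee(n-\gamma)K_1$ has no $K_r$ minor, and its spectral radius $\lambda_0$ satisfies
$$\lambda_0(\lambda_0-\gamma+1)=\gamma(n-\gamma).\tag{1}$$

**Previous results.** Kostochka [4] and Thomason [11] proved that $K_r$-minor-free graphs have average degree $O(D)$. Thomason [12] proved the sharp bound $(\beta+o(1))D$. Norin and Postle [9] proved an analogue for unbalanced bipartite graphs.

Hong [3] solved the spectral problem for $r=5$. Tait [10] proved that the book is extremal when $r$ is fixed and $n$ is sufficiently large. Zhai, Fang and Lin [13] proved that, for any fixed family of non-star excluded minors and large $n$, the extremal graphs contain a spanning book; see also [2]. Tait gives no explicit threshold, and the proof in [13] needs $n$ exponential in the order of the minor.

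Explicit ranges of $n$ are known for special classes, including $K_{2,t}$-minor-free graphs [8], outerplanar graphs [5] and planar graphs [6]. For growing $r$, the edge bound gives $\operatorname{spex}(n,r)=O(\sqrt{rn}\,\ell^{1/4})$. I know of no earlier determination of the order of magnitude in this setting.

**New results.**

**Theorem 1 (sharp threshold).** Fix $\varepsilon\in(0,1)$ and let $r$ be sufficiently large.

* (a) If $n\ge(1+\varepsilon)r\kappa^2$, the book is the unique extremal graph.
* (b) If $2r\le n\le(1-\varepsilon)r\kappa^2$, the book is not extremal.

Put $f(n,r)=n(1-e^{-D^2/n^2})$ for $n\le D/\sqrt{u_*}$, and $f(n,r)=\beta D$ for larger $n$.

**Theorem 2 (spectral Kostochka–Thomason theorem).** Let $r\to\infty$ and $n\ge r$.

* (a) If $n=o(r\ell)$, then $\operatorname{spex}(n,r)=(1+o(1))f(n,r)$.
* (b) If $n/(r\ell)\to\infty$, then $\operatorname{spex}(n,r)=(1+o(1))\sqrt{rn}$.
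* (c) For every $\varepsilon>0$ there is $K$ such that $\operatorname{spex}(n,r)\le\max\{(\beta+\varepsilon)D,\ K\sqrt{rn}\}$ for all large $r$ and all $n$.

Consequently $\operatorname{spex}(n,r)=\Theta\big(\min\{n,r\sqrt{\ln r}\}+\sqrt{rn}\big)$, uniformly in $n\ge r$. When $n=\Theta(r\ln r)$ we obtain only this order of magnitude, not the constant.

The factor $\kappa$ comes from a new edge bound.

**Theorem 3.** If $S$ is a clique in a $K_r$-minor-free graph $G$, then
$$2e(G-S)\le(1+o(1))\,\kappa\sum_{v\notin S}\big(r-2-d_S(v)\big).$$
The factor $\kappa$ is asymptotically best possible.

Finally, the exponential requirement in [13] cannot be avoided for general minors.

**Proposition 4.** If $s$ is large and $400s\le n\le1.05^s$, then no $n$-vertex $K_{s,s}$-minor-free graph of maximum spectral radius contains $K_{s-1}\vee(n-s+1)K_1$.

**Conventions.** The only non-elementary result we use is Thomason's bound, in the weak form $e(F)\le D|F|$ for $K_r$-minor-free $F$ and large $r$. All $o(\cdot)$ terms refer to $r\to\infty$.

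We write $A$ for an adjacency matrix and $d_S(v)$ for the number of neighbours of $v$ in $S$. The set $N(X)$ consists of the neighbours of $X$ outside $X$, and $N[X]=X\cup N(X)$. For a vector $x$, put $x(X)=\sum_{v\in X}x_v$, and let $x_X$ agree with $x$ on $X$ and vanish elsewhere. Unmarked norms are Euclidean. A $K_r$ minor is given by $r$ disjoint, connected, pairwise adjacent *branch sets*.

## 2. Connected sets from the Perron vector

Call $G$ *critical* if it is connected and no minor of $G$ has larger spectral radius. Every graph has a critical minor whose spectral radius is at least its own. The next lemma is a spectral form of Mader's contraction argument [7].

**Lemma 5.** Let $G$ be critical, with spectral radius $\lambda>0$ and Perron vector $x$. Every connected set $X$ satisfies $x(N(X))\le\lambda\|x_X\|$.

*Proof.* Since $(A-\lambda I)x=0$, the quadratic form of $A-\lambda I$ has the same value at $x-x_X$ as at $x_X$. This value is at least $-\lambda\|x_X\|^2$. Contract $X$, and extend $x-x_X$ by giving the new vertex weight $x(N(X))/\lambda$. The form increases by $x(N(X))^2/\lambda$. By criticality the result is nonpositive. ∎

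**Lemma 6.** For $\delta\in(0,1)$ and $C>0$ there is $j$ with the following property. If $\Lambda>0$, $2e(F)\le C\Lambda^2$ and $\lambda(F)\le(1-\delta)\Lambda$, then $F$ has fewer than $\delta\Lambda^{2j}/8$ walks with $2j$ vertices.

*Proof.* Delete isolated vertices. Let $d$ be the degree vector, $\Delta=\operatorname{diag}(d)$ and $M=\Lambda^{-2}\Delta^{-1/2}A^2\Delta^{1/2}$. The number of walks is
$$\Lambda^{2j-2}\langle\sqrt d,M^{j-1}\sqrt d\rangle\le C\Lambda^{2j}\|M^{j-1}\|.$$
Since $0\le M_{uv}\le\sqrt{d_ud_v}/\Lambda^2$, the Frobenius norm of $M$ is at most $C$. Its spectral radius is at most $1-\delta$.

Triangularize $M$ unitarily. Split the indices greedily into maximal intervals whose diagonal blocks have strictly upper triangular part of Frobenius norm at most $\delta/2$. The rows of each interval but the last have total squared norm above $\delta^2/4$. So there are at most $q=1+4C^2/\delta^2$ intervals.

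Write $M=M_0+M_1$, where $M_0$ is the block diagonal part. Then $\|M_0\|\le1-\delta/2$ and $\|M_1\|\le C$, and any product with at least $q$ factors $M_1$ vanishes. Hence
$$\|M^j\|\le\sum_{k<q}\binom jkC^k(1-\delta/2)^{j-k},$$
which tends to $0$ as $j\to\infty$. ∎

Call $Y$ *$(m,\eta)$-carried* if there are disjoint connected sets $X_1,\dots,X_m$, disjoint from $Y$, such that every vertex of $Y$ has a neighbour in at least $(1-\eta)m$ of them.

**Lemma 7.** For $\delta,\eta\in(0,1)$ and $C>0$ there is $K$ with the following property. Let $G$ be critical, with spectral radius $\lambda$ and Perron vector $x$. Let $m\ge1$ be an integer, let $t,\Lambda>0$, and put $W=\{v:x_v\le t\}$. Suppose
$$x_W^TAx_W>(\Lambda+\delta\lambda)\|x_W\|^2+Kmt\|x_W\|_1.$$
Then some $(m,\eta)$-carried set $Y$ has $2e(Y)\ge C\Lambda^2$ or $\lambda(G[Y])\ge(1-\delta)\Lambda$.

*Proof.* Take $j$ from Lemma 6 and put $\alpha=\delta\eta/(36j)$. Choose an integer $q$ with $q\delta/4>2+\sqrt{q+1}$, and put $\omega=8q/\alpha^2$. Let $K$ be large in terms of these constants. The hypothesis implies $\lambda>\Lambda$ and $\lambda>Km$.

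**Step 1: choosing the scale.** On the box $0\le z\le x_W$, consider
$$\Psi_t(z)=z^TAz-\Lambda\|z\|^2-\delta\lambda\langle x,z\rangle-Kmt\|z\|_1.$$
Its maximum is positive. Halve $t$ repeatedly, updating $W$, until $\max\Psi_t>0\ge\max\Psi_{t/2}$.

Let $z$ maximize $\Psi_t$, let $Z$ be its support, and put $a_v=(Az)_v$. A positive coordinate of $z$ may be decreased, so
$$a_v\ge\Lambda z_v+\tfrac12\delta\lambda x_v+\tfrac12Kmt\qquad(v\in Z).\tag{2}$$
Let $T_0=\{u\in Z:x_u>t/2\}$. Then $a_u\ge\delta\lambda t/4$ on $T_0$, and
$$0\ge\Psi_{t/2}(z-z_{T_0})\ge\Psi_t(z)-2t\sum_{u\in T_0}a_u+\tfrac12Kmt\|z\|_1.$$
Since $\sum_{T_0}a_u=\sum_vz_vd_{T_0}(v)$, some vertex $v_0$ has more than $Km/4$ neighbours in $T_0$. Let $T$ be the set of these neighbours.

Call $u,u'\in T$ *friends* if $z(N(u)\cap N(u'))\ge\lambda t/q^2$. Among any $q$ vertices of $T$, two are friends. Otherwise these vertices and $v_0$ form a connected set $X$ with $x(N[X])\ge(q\delta/4-1)\lambda t$, whereas Lemma 5 gives $x(N[X])\le(1+\sqrt{q+1})\lambda t$.

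**Step 2: the connected sets.** We successively construct $2qm$ disjoint connected subsets of $Z$, each of $x$-weight at most $4t/\alpha^2$. The vertices already used thus have weight at most $\omega mt$. In particular, at least half of $T$ is unused, and any two friends have an unused common neighbour in $Z$.

A maximal set of pairwise non-friends among the unused vertices of $T$ has fewer than $q$ members. So some unused $u\in T$ equals, or is a friend of, at least $|T|/(2q)$ unused vertices of $T$. We say that these vertices are *served* at this step.

Among connected sets $X\ni u$ of unused vertices of $Z$, choose one maximizing $x(N[X])-\alpha\lambda x(X)$. The maximum is positive, so Lemma 5 gives
$$\alpha\lambda x(X)\le x(X)+\lambda\sqrt{t\,x(X)}.$$
Hence $x(X)\le4t/\alpha^2$, as required. By maximality,
$$x(N(w)\setminus N[X])\le\alpha\lambda x_w\quad\text{for unused }w\in N(X)\cap Z,\tag{3}$$
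$$x(N(v)\setminus N[X])\le2\alpha\lambda t\quad\text{for served }v.\tag{4}$$
For (3), try adding $w$ to $X$. For (4), try adding $v$ and an unused common neighbour of $u$ and $v$.

Some $v^*\in T$ is served at $m$ of the steps. Let $X_1,\dots,X_m$ be the corresponding sets, and let $B$ be the union of all $2qm$ sets. Put $U_i=(N(X_i)\cap Z)\setminus B$. Let $Y$ consist of the vertices lying in at least $(1-\eta)m$ of the $U_i$. Then $Y$ is $(m,\eta)$-carried.

**Step 3: a random walk.** Start at $v^*$, and move from $v$ to a neighbour $w$ with probability $z_w/a_v$. Let $w_1,\dots,w_{2j}$ be the vertices visited after $v^*$.

By (2)–(4) and $x(B)\le\omega mt$, a step from $v^*$ or from $U_i$ lands outside $U_i$ with probability at most $9\alpha/\delta$. A walk that visits a vertex outside $Y$ does so outside more than $\eta m$ of the $U_i$. By Markov's inequality this has probability at most $18j\alpha/(\delta\eta)=1/2$.

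By (2), each particular walk has probability
$$\frac{z_{w_{2j}}}{a_{v^*}}\prod_{i<2j}\frac{z_{w_i}}{a_{w_i}}\le\frac4{\delta\Lambda^{2j}}.$$
So $G[Y]$ has at least $\delta\Lambda^{2j}/8$ walks with $2j$ vertices. Apply Lemma 6. ∎

## 3. Random branch sets

The next lemma adds an exponential change of measure to Thomason's method of random branch sets [11, 12]. Given a vertex set $Y$ and a nonnegative vector $y$ on $Y$, define
$$\theta_{uv}=\ln\max\{1,y_uy_v\},\qquad Q_{uv}=1-(1-A_{uv})e^{\theta_{uv}},$$
$$\Gamma=\sum_{(u,v)\in Y^2}(\theta_{uv}+Q_{uv}),\qquad E=2e(Y)+\|y\|^4.$$
For $y=0$ we have $\Gamma=E=2e(Y)$.

**Lemma 8.** For $\varepsilon\in(0,1)$ and $C\ge1$ there are $\eta\in(0,1/4)$ and $K$ such that the following holds for large $r$. Let $Y$ be $(m,\eta)$-carried in $G$, where $(1+\varepsilon)r\le m\le2r$. If
$$\Gamma\ge(1+\varepsilon)m^2\ell,\qquad\Gamma\ge Kr|Y|,\qquad E\le C\Gamma,$$
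then $G$ has a $K_r$ minor.

*Proof.* Put $\pi=1/m$, $\sigma=\varepsilon/20$ and $U_i=N(X_i)\cap Y$. Colour $Y$ uniformly at random with $m$ colours. Let $T_i$ be the set of vertices of $U_i$ with colour $i$. The sets $X_i\cup T_i$ are disjoint and connected.

Each of $\theta_{uv}$, $|Q_{uv}|$ and $Q_{uv}^2$ is at most $A_{uv}+y_u^2y_v^2$, so each sums to at most $E$. With $L_s=\{v:y_v\ge s\}$, we have
$$\theta(T,T'):=\sum_{u\in T,\,v\in T'}\theta_{uv}=\int_0^\infty|T\cap L_s|\,|T'\cap L_{1/s}|\,\frac{ds}s.\tag{5}$$
Let $Z_i$ be the set of vertices of $Y$ with no neighbour in $T_i$, and put
$$g_i(v)=\sum_{u\in T_i}\theta_{uv}+\pi\sum_{u\in U_i}Q_{uv}.$$
Call $i$ *good* if all of the following hold:

* (i) $\sum_{v\notin U_i}\sum_u|Q_{uv}|\le\sigma\Gamma$;
* (ii) $\sum_u\big|\sum_{v\in T_i}Q_{uv}-\pi\sum_{v\in Y}Q_{uv}\big|\le\sigma\pi\Gamma$;
* (iii) $\int_0^\infty(\pi|L_s|-|T_i\cap L_s|)_+\,|L_{1/s}|\,ds/s\le\sigma\pi\Gamma$;
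* (iv) $\sum_{v\in Z_i}e^{g_i(v)}\le|Y|/\sigma$.

Average over $i$ and over the colouring. The left side of (i) has mean at most $\eta E$. In (ii) and (iii), the vertices outside $U_i$ contribute at most $\pi\eta E$ on average. The random fluctuations contribute at most
$$\sum_u\Big(\pi\sum_vQ_{uv}^2\Big)^{1/2}\qquad\text{and}\qquad\int_0^\infty(\pi|L_s|)^{1/2}|L_{1/s}|\,\frac{ds}s$$
respectively. Both are at most $(\pi|Y|E)^{1/2}\le\pi\Gamma\sqrt{2C/K}$. The first bound is Cauchy–Schwarz. For the second, use
$$(|L_s||L_{1/s}|)^{1/2}\le\tfrac12\big(s^2|L_s|+s^{-2}|L_{1/s}|\big),$$
whose right side integrates against $ds/s$ to $\|y\|^2/2$.

Finally,
$$\mathbb E\Big[\mathbf 1_{v\in Z_i}\exp\sum_{u\in T_i}\theta_{uv}\Big]=\prod_{u\in U_i}(1-\pi Q_{uv}),$$
so the left side of (iv) has mean at most $|Y|$. For small $\eta$ and large $K$, the expected number of indices that are not good is therefore at most $2\sigma m$.

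Suppose $i\ne j$ are good. By (5) and (iii), $\theta(T_i,T_j)\ge\pi^2(\sum\theta_{uv}-2\sigma\Gamma)$. By (ii) for $i$ and (i) for $j$,
$$\pi\sum_{u\in U_j}\sum_{v\in T_i}Q_{uv}\ge\pi^2\Big(\sum Q_{uv}-2\sigma\Gamma\Big).$$
Hence $\sum_{v\in T_i}g_j(v)\ge(1-4\sigma)\pi^2\Gamma$.

Condition on a value of $T_j$ that makes $j$ good. Any set $T$ equals $T_i$ with conditional probability at most $(2\pi)^{|T|}$. So the probability that $i$ is good and $T_i\subseteq Z_j$ is at most
$$e^{-(1-4\sigma)\pi^2\Gamma}\prod_{v\in Z_j}\big(1+2\pi e^{g_j(v)}\big)\le e^{-(1-4\sigma)\pi^2\Gamma+2\pi|Y|/\sigma}\le e^{-(1-5\sigma)\pi^2\Gamma}\le r^{-1-\varepsilon/2}.$$

Discard the indices that are not good, and one index from each nonadjacent good pair. In expectation, at least $(1-2\sigma)m-o(r)\ge r$ indices remain. ∎

**Lemma 9.** Let $u\ge u_*$, $q=e^{-u}$, $p=1-q$ and $\rho=\lambda(G[Y])$. There is $y$ with $\|y\|^2=\rho/(pq)$ and
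$$\Gamma\ge\frac{\rho^2}{2pq}-|Y|^2\Big(\frac p{2q}-u\Big).$$
Here $p/(2q)\ge u$. For $u=u_*$ the bound reads $\Gamma\ge\rho^2/\beta^2$.

*Proof.* Let $\xi$ be a nonnegative unit eigenvector for $\rho$. Put $c=1/(pq)$, $y=\sqrt{c\rho}\,\xi$ and $w_{ab}=\rho\xi_a\xi_b$. Then $e^{\theta}=\max\{1,cw\}$ and $\sum A_{ab}w_{ab}=\sum w_{ab}^2=\rho^2$. Since $Ae^\theta\ge cAw$ entrywise,
$$\Gamma\ge\tfrac12c\rho^2+\sum h(w_{ab}),\qquad\text{where }h(w)=\tfrac12cw^2+\theta+1-e^\theta.$$
The function $h$ increases from $0$ on $[0,1/c]$. Beyond that, $h'(w)=c(w-p)(w-q)/w$. So $\min h=\min\{0,h(p)\}$, and
$$h(p)=u-\frac p{2q}=u-\frac{e^u-1}2\le0.$$
At $u=u_*$ we have $h(p)=0$ and $\beta^2=p^2/u=2pq$. ∎

### Proof of Theorem 2(c)

Assume $\varepsilon\le1/10$. Put $\delta=\varepsilon/10$ and $m=\lceil(1+\delta)r\rceil$. A critical minor of a counterexample, with at least the same spectral radius, is again a counterexample. So let $G$ be a critical counterexample, with Perron vector normalized by $\max x_v=1$.

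Then $\|x\|_1\ge\lambda$, so $\|x\|^2\ge\|x\|_1^2/n\ge\lambda\|x\|_1/n$. Since $\lambda^2>K^2rn$ with $K$ large, Lemma 7 applies with $t=1$, $\Lambda=(1-2\delta)\lambda$ and $C=4$.

If the resulting set has $2e(Y)\ge4\Lambda^2$, take $y=0$. Otherwise $\lambda(G[Y])\ge(1-3\delta)\lambda$, and we take $y$ from Lemma 9 with $u=u_*$. In both cases $E\le20\Gamma$ and
$$\Gamma\ge(1-3\delta)^2\lambda^2/\beta^2\ge\max\{(1+\delta)m^2\ell,\ K^2r|Y|\}.$$
Lemma 8 gives a $K_r$ minor, a contradiction. ∎

### Proof of Theorem 2(a)

*Upper bound.* For $n\ge D/\sqrt{u_*}$, use (c). Otherwise put $u=D^2/n^2$, $q=e^{-u}$ and $p=1-q$, and suppose $\lambda>(1+\varepsilon)pn$. Since $\lambda<n$, the number $q$ is bounded below in terms of $\varepsilon$. Hence $n=\Theta_\varepsilon(D)$ and $\lambda^2/(rn)\to\infty$.

Pass to a critical minor and apply Lemma 7 as above, now with $C=10$. Since $10\Lambda^2>n^2$, we obtain $\rho=\lambda(G[Y])\ge(1+5\delta)pn$. Lemma 9 gives $E=O_\varepsilon(D^2)$ and
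$$\Gamma\ge un^2+\frac{\rho^2-p^2n^2}{2pq}\ge(1+10\delta)D^2.$$
Lemma 8 again gives a $K_r$ minor.

*Lower bound.* This is the computation of Bollobás, Catlin and Erdős [1]. Fix a small $\varepsilon$. Put $n_0=\min\{n,D/\sqrt{u_*}\}$ and $u=\min\{D^2/n_0^2,1/\varepsilon\}$. Take a random graph on $\lfloor(1-2\varepsilon)n_0\rfloor$ vertices with edge probability $1-e^{-u}$.

Among any $r$ disjoint sets, at least $\varepsilon r$ have size at most $(1-\varepsilon)\sqrt{\ell/u}$. Each pair of these is nonadjacent with probability at least $r^{-1+\varepsilon}$, independently. So all pairs are adjacent with probability $\exp(-\Omega_\varepsilon(r^{1+\varepsilon}))$. There are only $\exp(r^{1+o(1)})$ choices for the sets.

With high probability the graph therefore has no $K_r$ minor and has average degree at least $(1-4\varepsilon)f(n,r)$. Add isolated vertices. ∎

## 4. Edges outside a clique

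In this section $r$ is large, $G$ has no $K_r$ minor, and $S$ is a clique, possibly empty. The sets $H,U$ are disjoint subsets of $V(G)\setminus S$. The *deficiency* of $v\notin S$ is $\varphi(v)=\gamma-d_S(v)\ge0$. Note that
$$e(H,U)-\varphi(U)=\sum_{v\in U}\big(d_{H\cup S}(v)-\gamma\big).\tag{6}$$
Lemma 10 and the first step of Lemma 11 adapt an argument of Norin and Postle [9].

**Lemma 10.** In any graph, let $J\subseteq Q$ with $|Q|\le r$, and let $R$ be disjoint from $Q$. Suppose every $u\in J$ and $u'\in Q\setminus\{u\}$ have at least $3|J|\ell$ common neighbours in $R$. Then contracting vertices of $R$ into $J$ can make all these pairs adjacent.

*Proof.* Assign each vertex of $R$ to a random vertex of $J$, and contract the two if they are adjacent. Each pair fails with probability at most $r^{-3}$. ∎

**Lemma 11.** If $b\ge1$ and $\varphi\le b$ on $U$, then, for an absolute constant $C_0\ge1$,
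$$e(H,U)\le\varphi(U)+C_0b\ell|H|\qquad\text{and}\qquad e(U)\le C_0b\ell|U|.$$

*Proof.* We may take $b$ to be an integer.

**Step 1.** *If also $d_H\le b\ell$ on $U$, then $e(H,U)\le\varphi(U)+7b\ell|H|$.*

We use induction on $|H|$. We may assume that some $v\in U$ has a set $J$ of $\varphi(v)+1\le2b$ neighbours in $H$. The set $Q=J\cup(N(v)\cap S)$ has $r-1$ vertices, so it cannot be made into a clique without using $v$.

By Lemma 10, some $u\in J$ and $u'\in Q\setminus\{u\}$ have fewer than $6b\ell$ common neighbours in $U\setminus\{v\}$. Delete $v$ and merge $u$ into $u'$. This gives a minor that satisfies the hypotheses and has one vertex fewer in $H$. The sum (6) has dropped by at most $7b\ell$, so induction applies.

**Step 2.** *With $\Delta=\lceil50b\ell\rceil$, we have $e(U)+e(H,U)\le\Delta(|H|+|U|)$.*

Suppose not. Delete the edges inside $H$, and take a minimal nonempty minor $F$ of the graph on $H\cup U$ with $e(F)\ge\Delta|F|$. Vertices formed by contraction are placed in $U$. Thus $H$ stays independent and $\varphi\le b$ still holds on $U$.

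By minimality, some vertex $z$ has degree between $1$ and $2\Delta$, and every edge lies in at least $\Delta$ triangles. So $F[N(z)]$ has minimum degree at least $\Delta$. Since $H$ is independent, $U_0=U\cap N(z)$ has at least $\Delta$ vertices.

On average, a vertex of $N(z)$ has at least $|U_0|/2$ neighbours in $U_0$. Let $H'$ consist of the $4b$ vertices of $N(z)$ with the most such neighbours. Step 1 gives
$$2b|U_0|-16b^2\le e(H',U_0\setminus H')\le b|U_0|+28b^2\ell.$$
This contradicts $|U_0|\ge\Delta$.

**Step 3.** Let $U'=\{v\in U:d_H(v)>b\ell\}$. Keep $\lfloor b\ell\rfloor$ edges to $H$ at each vertex of $U'$; Step 1 then shows $|U'|\le8|H|$. Now apply Step 2 to $(H,U')$ and Step 1 to $(H,U\setminus U')$. The bound on $e(U)$ is Step 2 with $H=\varnothing$. ∎

**Lemma 12.** Fix $\delta\in(0,1/10)$. There is a partition of $U$ with $o(e(U)+\kappa\varphi(U))$ edges between parts, in which every part $W$ with $|W|>1$ satisfies
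$$|W|=O(r\ell)\qquad\text{and}\qquad|W|=O(\ell^{1+\delta})\min_W\varphi.$$

*Proof.* No component of $G-S$ contains two vertices of deficiency $0$, since a path between them would give a $K_r$ minor together with $S$. So at most $\varphi(U)$ edges of $G[U]$ meet such vertices. Make these vertices singleton parts.

Put $L=(\ln\ell)^2$. For $j\ge0$, apply Lemma 11 to
$$U_j=\{v\in U:2^{j-1}<\varphi(v)\le2^j\},\qquad H_j=\{v\in U:\varphi(v)>2^jL\}.$$
Summing over $j$, the number of edges whose ends have deficiencies in ratio above $2L$ is at most $\varphi(U)+O(\ell\varphi(U)/L)=o(\kappa\varphi(U))$.

Cut the range of $\ln\varphi$ into intervals of length $\delta\ln\ell$, with a random offset. Each other edge is cut with probability $o(1)$. It therefore suffices to partition a set $U'$ on which $b\ell^{-\delta}\le\varphi\le b$, where $1\le b\le r$, into parts of size $O(b\ell)$ while cutting $O(b\sqrt\ell\,|U'|)$ edges.

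Put $M=8C_0b\ell$ and $g=\lceil\sqrt\ell\rceil$. In $G[U']$, take a maximal family of disjoint connected sets, each with at most $g$ vertices and at least $M$ neighbours. Suppose it has $k$ members. Contract each member independently with probability $1/2$. In expectation, at least $kM/4$ edges join contracted vertices to uncontracted ones. Lemma 11 gives
$$kM/4\le b|U'|+C_0b\ell k,\qquad\text{so}\qquad k\le|U'|/\ell.$$
Make all vertices of these $k$ sets singleton parts. By Lemma 11 this cuts $O(bg|U'|)$ edges.

In what remains, every connected set of size at most $g$ has fewer than $M$ neighbours. Grow a set $X$ from one vertex by repeatedly adding a neighbour that has more than $2M/g$ neighbours outside $N[X]$. This stops before $|X|=g$. Make $N[X]$ a part, remove it, and repeat. Each such part has at most $M+g$ vertices, and removing it cuts at most $2M/g$ edges per vertex. ∎

### Proof of Theorem 3

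Sharpness is shown in Section 6. For the bound, fix $\varepsilon\in(0,1)$ and put $\delta=\varepsilon/40$. It suffices to show that every part $W_0$ from Lemma 12 satisfies $2e(W_0)\le(1+\varepsilon)\kappa\varphi(W_0)$. Suppose one does not.

**A well-connected subset.** Put $\tau=\ell^{-2\delta}$. Then $\tau|W_0|^2=o(\kappa\varphi(W_0))$, so there is a minimal $W\subseteq W_0$ with
$$2e(W)>(1+\varepsilon/2)\kappa\varphi(W)+\tau|W|^2.$$
Put $w=|W|$ and $\mu=\varphi(W)/w\ge1$. Then $w>(1+20\delta)\kappa\mu$.

By minimality, every partition $W=W_1\cup W_2$ has $e(W_1,W_2)\ge\tau|W_1||W_2|$. Suppose we delete at most $\tau w/4$ vertices. The remaining graph is connected, and every vertex of $W$ has at least $\tau w/2$ neighbours in it. Its diameter is therefore $O(1/\tau)$. By random choice, some $\lceil6\ln\ell/\tau\rceil$ of its vertices dominate all but $w/\ell^3$ vertices of $W$. Joining them by shortest paths gives a connected set of size at most $\ell^{5\delta}$.

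Put $t=\lceil(1+2\delta)\mu\rceil+3\le6\mu$. Since $t\ell^{5\delta}=o(\tau w)$, we can successively choose $t$ disjoint connected sets $X_1,\dots,X_t$ of this kind. Let $W'$ be the rest of $W$, so that $|W'|=(1-o(1))w$.

**The vertices of $S$.** Put $k=\gamma-|S|\ge-1$. For $u\in S$, let $q_u$ be the fraction of $W'$ not adjacent to $u$. Then $\sum q_u=\mu'-k\le3\mu$, where $\mu'\le(1+o(1))\mu$ is the average deficiency on $W'$.

Discard every $u$ with $q_u>1-\delta$. The number of vertices left in $S$ is at least
$$\gamma-k-\frac{\mu'-k}{1-\delta}\ge r-3-(1+\tfrac32\delta)\mu.$$
Put $q_0=\ell^{-1+4\delta}$. Call a remaining $u$ *special* if $q_u>q_0$, and *ordinary* otherwise. There are at most $3\mu/q_0$ special vertices.

**The branch sets.** Put
$$a=\min\{\lfloor(1-\delta)w/t\rfloor,\lceil2\kappa\rceil\}\ge\kappa/7,\qquad h=\lceil\ell^{3\delta}\rceil.$$
Choose uniformly random disjoint subsets of $W'$: sets $P_1,\dots,P_t$ of size $a$, and a set $P_u$ of size $h$ for each special $u$. There is room because $3\mu h/q_0=o(w)$.

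We form at least $r+\delta\mu/2$ candidate branch sets, and reject some of them.

* The candidate $X_i\cup P_i$ is rejected if $P_i\not\subseteq N(X_i)$, or if more than $e^{-\tau a/4}w$ vertices of $W'$ have no neighbour in $P_i$. A given vertex has no such neighbour with probability at most $e^{-\tau a/2}$. So rejection has probability $o(1)$.
* For special $u$, the candidate $\{u\}\cup(P_u\cap N(u))$ is rejected if $|P_u\cap N(u)|<\delta h/2$. This has probability at most $e^{-\delta h/8}=o(q_0)$.
* For ordinary $u$, the candidate $\{u\}$ is rejected if $u$ has no neighbour in some $P_i$. The expected number of such $u$ is at most $3\mu\,tq_0^{a-1}$.

We have $tq_0^{a-1}=o(1)$. If $\mu<4/\delta$, this holds because $t$ is bounded. Otherwise $t\le(1+3\delta)\mu$, so $a-1\ge(1+6\delta)\kappa$ and $q_0^{a-1}\le r^{-1-\delta}$, while $t\le6r$. Thus with probability $1-o(1)$, at most $\delta\mu/2$ candidates are rejected.

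Condition on a set $P_i$ whose candidate is not rejected. Another of the random sets contains $\delta h/2$ vertices with no neighbour in $P_i$ with probability at most
$$(2\ell e^{-\tau a/4})^{\delta h/2}\le r^{-3}.$$
There are $O(r^2)$ pairs, and $S$ is a clique. So with probability $1-o(1)$ the surviving candidates are pairwise adjacent. They give a $K_r$ minor, a contradiction. ∎

We need a common strengthening of Theorem 3 and the case $b=r$ of Lemma 11.

**Lemma 13.** $\ 2e(U)/\kappa+e(H,U)\le(1+o(1))\varphi(U)+O(r\ell|H|)$.

*Proof.* By Lemma 12 and Theorem 3, deleting $o(\kappa\varphi(U))$ edges leaves every component of $G[U]$ with at most $M=O(r\ell)$ vertices. By Lemma 11, the vertices of $U$ with more than $2r$ neighbours in $H$ send $O(r\ell|H|)$ edges to $H$. Delete these edges too.

Let $\kappa'=(1+o(1))\kappa\ge\kappa$ be a valid factor in Theorem 3. Under the two conditions just arranged, we prove by induction on $|H|$ that
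$$P:=\frac{2e(U)}{\kappa'}+\sum_{v\in U}\big(d_{H\cup S}(v)-\gamma\big)\le(2M+4r\ell)|H|.$$
By (6), this suffices. Call a pair of distinct vertices $u\in H$, $u'\in H\cup S$ *weak* if it has fewer than $M+3r\ell$ common neighbours in $U$.

Suppose first that no weak pair is joined by a path with nonempty interior in $U$. Let $W$ be a component of $G[U]$, and let $Q=N(W)\cap(H\cup S)$. By Lemma 10, any set of at most $r$ vertices of $Q$ can be made into a clique using $U\setminus W$. So $|Q|<r$, and $Q$ itself can be made into a clique. Theorem 3, applied to this clique and $W$, shows that $W$ contributes at most $0$ to $P$. Hence $P\le0$.

Otherwise, take a shortest such path over all weak pairs. Let $u,u'$ be its ends and $\Pi$ its interior. At most $3M$ edges of $G[U]$ meet $\Pi$, since $\Pi$ is a shortest path in its component.

If $|\Pi|=1$, the term of this vertex in the sum is at most $2r$. If $|\Pi|>1$, no weak pair has a common neighbour in $U$. Lemma 10 then shows that $d_{H\cup S}(v)\le\gamma$ for every $v\in U$, so the terms of $\Pi$ are nonpositive.

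Delete $\Pi$ and merge $u$ into $u'$. This minor satisfies both conditions, and $P$ has dropped by at most $6M/\kappa'+2r+M+3r\ell\le2M+4r\ell$. Apply induction. ∎

## 5. Proofs of Theorems 2(b) and 1(a)

Let $r\to\infty$ and $n/(r\ell)\to\infty$, and let $G$ be an extremal graph. It is connected, because adding an edge between components creates no $K_r$ minor. It is critical, because its minors can be padded with isolated vertices. Normalize its Perron vector by $\max x_v=1$. By (1), $\lambda^2\ge(1-o(1))rn$, so $\lambda/D\to\infty$.

The next lemma contains Theorem 2(b).

**Lemma 14.** We have $\lambda^2=(1+o(1))rn$. For fixed $\alpha>0$, the set $F=\{v:x_v>(1+\alpha)r/\lambda\}$ has size $o(n)$.

*Proof.* Fix $\delta\in(0,1/4]$. We claim that there is $K_\delta$ such that, for large $r$, every set $W=\{v:x_v\le t\}$ satisfies
$$x_W^TAx_W\le2\delta\lambda\|x_W\|^2+K_\delta\,rt\|x_W\|_1.\tag{7}$$
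Otherwise, Lemma 7 with $\Lambda=\delta\lambda$, $m=2r$ and $C=1$ gives a carried set $Y$ with $2e(Y)\ge\delta^2\lambda^2/2$. Contract the sets $X_i$ and apply Lemma 11 with $S=\varnothing$. This gives $\frac32r|Y|\le r|Y|+O(r^2\ell)$, so $|Y|=O(r\ell)$. Lemma 8 with $y=0$ now gives a $K_r$ minor. This proves (7).

Take $\delta=1/4$ and $t=1$ in (7), and use $\lambda\le\|x\|_1\le\sqrt n\,\|x\|$. With absolute constants, we get
$$\|x\|^2=O(r),\qquad\lambda^2=O(rn),\qquad\|x\|_1=O(\lambda).$$

Now fix $\delta$ and $t$, and let $H=V(G)\setminus W$. Then $|H|=O(r/t^2)$. Sum the eigenvalue equation over $F'=F\setminus H$, using $x_v>r/\lambda$ on $F'$:
$$(1+\alpha)r|F'|\le e(H,F')+\frac\lambda r\,x_W^TAx_W.$$
Lemma 11 with $S=\varnothing$, together with (7), gives
$$\alpha|F'|=O\big(r\ell/t^2+(\delta+K_\delta t)n\big).$$
Choosing $\delta$ small and then $t$ small shows that $|F|=o(n)$. Finally,
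$$\lambda\le\|x\|_1\le(1+\alpha)rn/\lambda+\sqrt{|F|}\,\|x\|=(1+\alpha)rn/\lambda+o(\lambda),$$
and $\alpha$ is arbitrary. ∎

### Proof of Theorem 1(a)

Assume $n\ge(1+\varepsilon)r\kappa^2$.

**Step 1: the vertices of large degree.** Let $S$ be the set of vertices of degree above $2n/3$, and let $B=V(G)\setminus S$. Any two vertices of $S$ have at least $n/3$ common neighbours. By Lemma 10, $|S|\le r-1$, and $\varphi(v)=\gamma-d_S(v)\ge0$ on $B$. Put $\Phi=\varphi(B)$.

The set $S$ need not be a clique. Nevertheless, Lemma 13 and the first bound of Lemma 11 hold for $H,U\subseteq B$, up to a factor $1+o(1)$. To see this, put each vertex of $B$ into a set $R$ independently with probability $20r\ell/n=o(1)$. With high probability, Lemma 10 turns $S$ into a clique using only $R$, and this increases no deficiency. With probability at least $1/2$, removing $R$ from $H$ and $U$ loses only an $o(1)$ fraction of the left side of the inequality. Apply the lemma to $H\setminus R$ and $U\setminus R$.

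**Step 2: the degrees inside $B$.** Let $d_v=d_B(v)$ for $v\in B$. Put
$$\operatorname{vol}(H)=\sum_{v\in H}d_v,\qquad H_t=\{v\in B:d_v>t\},\qquad E_0=2e(B)/\kappa.$$
Apply Lemma 13 with $U=B\setminus H$, and use $e(H)\le D|H|$:
$$E_0+(1-2/\kappa)\operatorname{vol}(H)\le(1+o(1))\Phi+O(r\ell|H|).\tag{8}$$
In particular $E_0\le(1+o(1))\Phi$. We estimate $\|d\|^2=\int_0^{2n/3}\operatorname{vol}(H_t)\,dt$ in three ranges, using $|H_t|\le\operatorname{vol}(H_t)/t$.

For $t\le r\ell^{7/8}$, we have $\operatorname{vol}(H_t)\le2e(B)\le\ell\Phi$.

For $r\ell^{7/8}<t\le r\ell^{9/8}$, let $B_1=\{v\in B:\varphi(v)>r\ell^{-1/4}\}$. Then $|B_1|\le\ell^{1/4}\Phi/r$. Use Thomason's bound inside $H_t\cup B_1$, and Lemma 11 for the other edges at $H_t$:
$$\operatorname{vol}(H_t)\le2D(|H_t|+|B_1|)+2\Phi+O(r\ell^{3/4}|H_t|).$$
Hence $\operatorname{vol}(H_t)=O(\ell^{3/4}\Phi)$.

For $t>r\ell^{9/8}$, (8) gives $\operatorname{vol}(H_t)\le(1+o(1))\Phi-E_0$.

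The first two ranges contribute $O(r\ell^{15/8}\Phi)=o(n\Phi)$. Therefore
$$\|d\|^2/n\le\tfrac23(\Phi-E_0)+o(\Phi).\tag{9}$$

**Step 3: the weighted degree sum.** Let $Z=\sum_{v\in B}d_vx_v$. Fix a small $\alpha>0$. Put $t_0=(1+\alpha)r/\lambda$, and let $y=(x-t_0)_+$ on $B$ and $y=0$ on $S$.

By Lemma 14, the support of $y$ has $o(n)$ vertices. By Theorem 2(c), it induces a graph of spectral radius $o(\lambda)$. On this support the eigenvalue equation gives $\lambda y_v\le t_0d_v+(Ay)_v$. Hence $\|y\|\le(1+o(1))t_0\|d\|/\lambda$.

Since $\lambda^2=(1+o(1))rn$ and $n\ge(1+\varepsilon)r\kappa^2$,
$$Z\le2t_0e(B)+\|d\|\|y\|\le(1+\alpha+o(1))\Big(\frac{E_0}{\sqrt{1+\varepsilon}}+\frac{\|d\|^2}n\Big).$$
Take $\alpha$ small in terms of $\varepsilon$. By (9) and $E_0\le(1+o(1))\Phi$, there is $c=c(\varepsilon)>0$ with
$$Z\le(1-c)\Phi.\tag{10}$$

**Step 4: comparison with the book.** Put $k=\gamma-|S|\ge-1$ and $\Omega=\sum_{u\in S}(1-x_u)d_B(u)\ge0$. Summing the eigenvalue equation over $B$ and using (10),
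$$\lambda x(B)=\gamma|B|-\Phi-\Omega+Z\le\gamma(n-\gamma)+k\gamma-c\Phi-\Omega.\tag{11}$$
The equation at a vertex of weight $1$ gives $x(B)\ge\lambda-|S|+1$. By (1), $\lambda(\lambda-\gamma+1)\ge\gamma(n-\gamma)$. So $\lambda x(B)\ge\gamma(n-\gamma)+k\lambda$, and
$$k(\lambda-\gamma)+c\Phi+\Omega\le0.\tag{12}$$

Suppose $k=-1$. Then $\Omega\le\lambda$, so $x(S)\ge|S|-2\lambda/n\ge\gamma+\frac12$. Every vertex has at most $\gamma$ neighbours in $S$, so summing the eigenvalue equation over $S$ gives $(\lambda-\gamma)x(S)\le\gamma x(B)$. By (11), $x(B)\le\lambda-\gamma+1$. Together these give $\lambda\le3\gamma$, which is false.

So $k\ge0$, and (12) forces $k=0$ and $\Phi=0$. Then $e(B)=0$ by (8). Thus $G$ is a subgraph of the book, and by extremality it equals the book. ∎

## 6. Constructions

### Proof of Theorem 1(b) and sharpness of Theorem 3

Put $\delta=\varepsilon/10$ and
$$k=\lfloor r/\ell\rfloor,\qquad s=r-k,\qquad w=\lfloor(1-3\delta)k\kappa\rfloor=o(r),\qquad q=\frac1{\ell\ln\ell}.$$
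Take disjoint cliques $S$ and $W$ of sizes $s$ and $w$. Join each pair between them independently with probability $1-q$.

In a $K_r$ minor, at least $k$ branch sets would lie inside $W$. At least $\delta k$ of these would have size at most $(1-2\delta)\kappa$. Also, at least $r-2w\ge r/2$ branch sets would be single vertices of $S$.

A small set of the first kind misses a given vertex of $S$ with probability at least $q^{(1-2\delta)\kappa}\ge r^{-1+\delta}$. These events are independent. So a $K_r$ minor exists with probability at most
$$(r+1)^{2r}\exp(-\delta kr^\delta/2)=o(1).$$
Fix an outcome with no $K_r$ minor and at most $2qsw$ nonedges. The vertices of $W$ have degree $w-1$ inside $W$ and average deficiency $(1+o(1))k$. Letting $\delta\to0$ shows that Theorem 3 is sharp.

Now glue copies of this graph along $S$, and truncate the last copy to leave exactly $n$ vertices. Gluing along a clique creates no $K_r$ minor. Since $n\ge2r$, the graph outside $S$ has average degree $d=(1-o(1))w$, and at most $3qs(n-s)$ edges to $S$ are missing.

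Using test vectors that are constant on $S$ and on its complement, the spectral radius is at least the larger root of
$$(X-s+1)(X-d)=(1-3q)^2s(n-s).$$
The right side is at least $\gamma(n-\gamma)\big(1-(1+o(1))k/r\big)$. We have $\lambda_0\ge3\gamma/2$ and $k=o(w)$. So by (1), the left side at $X=\lambda_0$ equals
$$\gamma(n-\gamma)\big(1-(1+o(1))w/\lambda_0\big).$$
Since $\lambda_0\le\sqrt{rn}+r\le(1-4\delta)r\kappa$, this is smaller than the right side. So the larger root exceeds $\lambda_0$, and the book is not extremal. ∎

### Proof of Proposition 4

Suppose a $K_{s,s}$-minor-free graph contains $K_{s-1}\vee(n-s+1)K_1$. After deleting the $s-1$ dominating vertices, its maximum degree is below $s$. So its spectral radius is at most $\sqrt{sn}+s\le1.05\sqrt{sn}$.

Now take a random bipartite graph on $n$ vertices, with smaller side $P$ of size $\lfloor3s/2\rfloor$ and edge probability $0.9$. With high probability its spectral radius exceeds $1.09\sqrt{sn}$.

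Suppose it has a $K_{s,s}$ minor. At least $s/2$ branch sets avoid $P$. They are single vertices and are pairwise nonadjacent, so they belong to one class of $K_{s,s}$. The $s$ branch sets of the other class all meet $P$, and at least $s/2$ of them meet it in exactly one vertex. So the graph contains $K_{t,t}$ as a subgraph, where $t=\lceil s/2\rceil$.

The expected number of such subgraphs is at most $(8n\cdot0.9^t)^t$, which tends to $0$ because $1.05\sqrt{0.9}<1$. ∎

**An open question.** Is $\operatorname{spex}(n,r)=(1+o(1))\max\{\beta r\sqrt{\ln r},\sqrt{rn}\}$ also when $n=\Theta(r\ln r)$?
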